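# Subtrajectory covering by reweighting: a short proof and a faster algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradi and Driemel gave a deterministic $(96\ln n+128,\,4)$-approximation for Subtrajectory Covering that runs in time $O((n^2\ell+\sqrt{k}\,n^{5/2})\log^2 n)$, where $k$ is the optimum. We give a short, self-contained proof of this theorem and improve the running time to $O((k+\ell)\,n^2\log^2 n)$. Instead of maintaining a cubic-size set system implicitly, we generate a small part of it on demand and store that part explicitly.

## 1. Introduction

Let $P:[1,n]\to\mathbb R^d$ be a polygonal curve with its vertices at the integers. Let $\Delta>0$, and let $2\le\ell\le n$ be an integer. Write $d_F$ for the continuous Fréchet distance.

An *$r$-occurrence* of a curve $C$ is an interval $[a,b]$ with $d_F(P[a,b],C)\le r$. The *coverage* $\mathrm{Cov}_r(C)$ is the union of all $r$-occurrences of $C$. *Subtrajectory Covering* asks for a smallest set of curves, each with at most $\ell$ vertices, whose coverages at radius $\Delta$ have union $[1,n]$. Let $k$ be the size of such a set. The edges of $P$ form a solution, so $1\le k<n$. As usual, $d$ is constant and the model of computation is the real RAM with square roots.

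**Previous results.** The problem is due to Akitaya, Brüning, Chambers and Driemel [3]. The first two algorithms below are randomized and the others are deterministic.

| Source | Number of curves | Radius | Time |
|---|---|---|---|
| Akitaya et al. [3] | $O(k\ell^2\log(k\ell))$ | $19\Delta$ | depends on arc length |
| Brüning, Conradi, Driemel [6] | $O(k\ell\log k)$ | $11\Delta$ | $\tilde O(k\ell n^3)$ |
| Conradi, Driemel [9] | $O(k\log n)$ | $11\Delta$ | $\tilde O(k\ell n^4+\ell^2n^4)$ |
| van der Hoog, van der Horst, Ophelders [11] | $O(k\log n)$ | $4\Delta$ | $O(kn^3\log^4 n)$ |
| Conradi, Driemel [10] | $(96\ln n+128)k$ | $4\Delta$ | $O((n^2\ell+\sqrt k\,n^{5/2})\log^2n)$ |

The last row is the main theorem of [10]. To our knowledge it is the best bound known for this guarantee, and no different proof of it has appeared. We prove the following.

**Theorem.** *There is a deterministic algorithm that, given $P$, $\Delta$ and $\ell$, outputs at most $(96\ln n+128)\,k$ curves, each with at most $\ell$ vertices, whose coverages at radius $4\Delta$ have union $[1,n]$. It runs in time $O((k+\ell)\,n^2\log^2 n)$.*

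Since $kn^2\le\sqrt k\,n^{5/2}$, this implies the theorem of [10]. That paper also has a result on a different problem, coverage maximization, which we do not treat.

**What is new.** The proof in [10] runs greedy set cover on $O(n^2\log n)$ candidate curves, whose coverages are too large to write down. It therefore needs sweep-sequences, a proxy for the coverage, a case analysis to maintain that proxy, two levels of ground-set intervals, a selection algorithm on implicit sorted lists, and a doubling search for $k$. It also imports the simplification theorem of [11]. We use none of these.

The new ingredient is Proposition 5. It splits an optimal solution into $O(k)$ pieces such that *any one point* of a piece yields $O(n)$ segments which, together with a fixed base family, include at most four curves covering *the whole piece*. A standard reweighting loop then has to inspect only $O(k\log n)$ points. This leaves few enough candidates to compute each coverage directly.

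**Borrowed ideas.** Reweighting for set cover goes back to Clarkson [8] and Brönnimann and Goodrich [5]. Randomized versions were applied to this problem in [3, 6]. Organizing it into rounds of scans follows Agarwal and Pan [2]; see also [7]. The rounding is the method of conditional expectations [12]. Lemmas 2 and 3 adapt the simplification of Agarwal, Har-Peled, Mustafa and Wang [1]. Replacing a center by a simplified subcurve of $P$, using power-of-two lengths, and using reversed segments all appear in [11].

## 2. Four elementary lemmas

We write $uv$ for the directed segment from $u$ to $v$, allowing $u=v$. Distances between two curves are Fréchet distances. The distance from a point to a segment is Euclidean. We use these standard facts (Alt and Godau [4]).

* $d_F$ satisfies the triangle inequality, and $d_F(uv,u'v')=\max(\|u-u'\|,\|v-v'\|)$.
* The *$r$-free space* of $P$ and $C$ is $\{(x,y):\|P(x)-C(y)\|\le r\}$. We call $y$ the *height*. In each *cell* (an edge of $P$ times an edge of $C$), the free space is convex and is given by one quadratic inequality.
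* An interval is an $r$-occurrence of $C$ exactly when it is the projection to the $x$-axis of a path in the free space that runs from the bottom to the top and is monotone in both coordinates.
* For curves with $n$ and $m$ vertices, one can decide whether $d_F\le r$ in $O(nm)$ time.

We say that $C$ *covers* a set of parameters if that set lies in $\mathrm{Cov}_{4\Delta}(C)$. Several curves cover a set if it lies in the union of their coverages. Cutting a curve in two loses no coverage, because each occurrence can be cut at a point matched to the cut.

**Lemma 1 (computing a coverage).** *Let $C$ have $m\ge2$ vertices. Then $\mathrm{Cov}_r(C)$ is a union of finitely many $r$-occurrences. It consists of fewer than $n$ disjoint closed intervals, at most three of which meet any edge of $P$. It can be computed in $O(nm\log m)$ time.*

*Proof.* For an edge $f$ of $P$, let $a_f$ be the first parameter on $f$ whose image is within $r$ of the start of $C$. Let $b_f$ be the last one whose image is within $r$ of the end of $C$. Balls are convex, so an occurrence that starts on edge $f$ and ends on edge $g$ extends to the occurrence $[a_f,b_g]$. Hence the coverage is a finite union of occurrences, and each of its components starts at some $a_f$. A component that meets $f$ either contains an endpoint of $f$ or starts at $a_f$.

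To compute the coverage, use the usual propagation. By convexity, a free point of a cell is reachable from the bottom exactly when it is coordinatewise at least one of two points: the lowest reachable point on the cell's left side, or the leftmost reachable point on its lower side. So the reachable part of each cell follows in $O(1)$ time from its left and lower neighbours. Symmetrically, find the points from which the top is reachable.

The coverage is the projection of the intersection of these two regions. Within a cell, the intersection is a union of at most four sets of the form (free part of the cell) $\cap$ (axis-parallel box), and each of these projects to an interval. Sort and merge the $O(m)$ intervals over each edge of $P$. ∎

**Lemma 2 (chords).** *Let $C$ be within $\Delta$ of a segment, let $s\le t$, and let $p,p'$ be within $\eta$ of $C(s),C(t)$ respectively. Then $d_F(C[s,t],pp')\le2\Delta+\eta$.*

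*Proof.* $C[s,t]$ is within $\Delta$ of a subsegment, whose endpoints are within $\Delta+\eta$ of $p$ and $p'$. ∎

**Lemma 3 (simplification).** *Given integers $i\le j$, in $O(\ell n\log n)$ time we can either find a curve with at most $2\ell-2$ edges within $2\Delta$ of $P[i,j]$, or report failure. Failure does not occur if $P[i,j]$ is within $\Delta$ of a curve with at most $\ell$ vertices.*

*Proof.* Call a pair of integers $a<b$ a *shortcut* if $d_F(P[a,b],P(a)P(b))\le2\Delta$. This can be tested in $O(n)$ time, and $(a,a+1)$ is always a shortcut.

Start at $a=i$ and repeat the following until $a=j$. If $(a,j)$ is a shortcut, jump to $j$. Otherwise find by bisection some $b<j$ such that $(a,b)$ is a shortcut and $(a,b+1)$ is not, and jump to $b$. If $2\ell-2$ jumps do not reach $j$, report failure. Otherwise output the curve through the visited vertices.

Under the hypothesis there are reals $i=t_1\le\dots\le t_\ell=j$ such that each $P[t_h,t_{h+1}]$ is within $\Delta$ of a segment. By Lemma 2, any two integers in $[t_h,t_{h+1}]$ form a shortcut. So a jump from $a\ge t_h$ lands at $j$ or at some $b$ with $b+1>t_{h+1}$. Thus at most two jumps lead from a position $\ge t_h$ to a position $\ge t_{h+1}$, and $2\ell-2$ jumps suffice. ∎

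**Lemma 4 (segments near an edge).** *Let the points $u,v$ be within $2\Delta$ of an edge $g$ of $P$. Let $z$ be a parameter on $g$ such that $P(z)$ is within $2\Delta$ of the segment $uv$. Then $uv$ or $vu$ covers $z$.*

*Proof.* The nearest-point map $\pi$ onto $g$ is 1-Lipschitz, fixes $P(z)$, and maps $uv$ onto $\pi(u)\pi(v)$. So $P(z)$ is within $2\Delta$ of $\pi(u)\pi(v)$. Moving one endpoint along $g$ by at most $2\Delta$ gives a subsegment $u'v'$ of $g$ that contains $P(z)$ and satisfies $d_F(uv,u'v')\le4\Delta$. One of $u'v'$ and $v'u'$ is a subcurve of $P$ passing through $z$. ∎

## 3. One point of a piece reveals how to cover the piece

We use two kinds of candidate curves. All have at most $\ell$ vertices.

**The base family $\mathcal B$.** A *block* is an interval $[i,\,i+2^h-1]\subseteq[1,n]$ with integers $i\ge1$ and $h\ge0$. Every interval with integer endpoints is the union of two blocks: its longest prefix and its longest suffix that are blocks. Apply Lemma 3 to every block. On success, cut the resulting curve into at most two curves with at most $\ell$ vertices each, and put them in $\mathcal B$. Then $|\mathcal B|\le2n(1+\log_2n)$.

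**The list $\mathcal L(x)$ of a parameter $x$.** Let $f$ be an edge containing $x$. For each edge $g$ of $P$, the points of $f$ within $2\Delta$ of $g$ form a possibly empty segment $f_g$. The *marks* for $x$ are the vertices of $P$ and the endpoints of the segments $f_g$. The list $\mathcal L(x)$ consists of the segments between $P(x)$ and a mark, in both directions. It has at most $6n$ members and can be computed in $O(n)$ time.

**Proposition 5.** *The interval $[1,n]$ is a union of sets $Z$, called pieces, with positive integers $r_Z$ of sum at most $14k$, such that the following holds. For every piece $Z$ and **every** $x\in Z$, all of $Z$ is covered by at most $r_Z$ curves from $\mathcal B\cup\mathcal L(x)$.*

The pieces appear only in the analysis. The algorithm never computes them.

*Proof.* Let $Q:[0,1]\to\mathbb R^d$ be one of the $k$ optimal curves. We split $\mathrm{Cov}_\Delta(Q)$ into pieces whose numbers $r_Z$ sum to at most $14$.

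By Lemma 1, there are finitely many monotone paths from height $0$ to height $1$ in the $\Delta$-free space of $P$ and $Q$ whose projections have union $\mathrm{Cov}_\Delta(Q)$. Below, "path" means one of these. Let $\Gamma$ be their union, which is compact. For a set $H$ of heights, put
$$Z(H)=\{x:(x,y)\in\Gamma\text{ for some }y\in H\}.$$
The part of a path with heights in $[s,t]$ matches $Q[s,t]$ to a subcurve of $P$ within distance $\Delta$. The triangle inequality gives:
$$\text{if } d_F(C,Q[s,t])\le3\Delta,\text{ then } C \text{ covers } Z([s,t]).\tag{$*$}$$

Call $(x,y)\in\Gamma$ a *vertex point* if $x$ is an integer. If there is none, use the single piece $Z([0,1])$, which falls under case (c) below. Otherwise let $(i,\alpha)$ be a lowest vertex point and $(j',\omega)$ a highest one. Let $\gamma$ be a path through $(i,\alpha)$, and let $(j,\beta)$ be the last vertex point on $\gamma$. Then $\alpha\le\beta\le\omega$. The pieces are the nonempty sets among
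$$Z([\alpha,\beta]),\qquad Z([\beta,\omega]),\qquad Z([0,\alpha)),\qquad Z((\omega,1]).$$

**(a) Four base curves cover $Z([\alpha,\beta])$.** Write $[i,j]$ as a union of two blocks. The part of $\gamma$ over either block matches that subcurve of $P$ to some $Q[s,t]$, which has at most $\ell$ vertices. So Lemma 3 succeeds on the block, and its output is within $3\Delta$ of $Q[s,t]$. By $(*)$, the block's base curves cover $Z([s,t])$. The height ranges $[s,t]$ of the two blocks together contain $[\alpha,\beta]$.

**(b) For every $x\in Z([\beta,\omega])$, two members of $\mathcal L(x)$ cover $Z([\beta,\omega])$.** After $(j,\beta)$, the path $\gamma$ stays over one edge of $P$. Hence $Q[\beta,1]$ is within $\Delta$ of a segment.

Choose $y\in[\beta,\omega]$ with $(x,y)\in\Gamma$. The points $P(j),P(x),P(j')$ are within $\Delta$ of $Q(\beta),Q(y),Q(\omega)$ respectively. By Lemma 2, the segments $P(j)P(x)$ and $P(x)P(j')$ are within $3\Delta$ of $Q[\beta,y]$ and $Q[y,\omega]$ respectively. Both lie in $\mathcal L(x)$, and by $(*)$ they cover the piece.

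**(c) If an interval $H$ contains the height of no vertex point, then for every $x\in Z(H)$, four members of $\mathcal L(x)$ cover $Z(H)$.** At heights in $H$, each path stays over the interior of a single edge of $P$. Let $E$ be the set of these edges, and let $f\in E$ be the edge containing $x$. Put
$$J=\bigcap_{g\in E}f_g.$$
For each $y\in H$, every edge in $E$ has a point within $\Delta$ of $Q(y)$. So $f$ has such a point, and every such point of $f$ lies in $J$. It follows that $P(x)\in J$, and that $P(z)$ is within $2\Delta$ of $J$ for every $z\in Z(H)$.

The set $J$ is a segment whose endpoints are marks. Cut it at $P(x)$ and take both parts in both directions. This gives four members of $\mathcal L(x)$, all of whose endpoints are within $2\Delta$ of every edge in $E$. By Lemma 4 they cover $Z(H)$.

The total for $Q$ is at most $4+2+4+4=14$. ∎

## 4. A fractional cover by reweighting

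If $n<500$, output the edges of $P$. This suffices because $n-1\le96\ln n+128$ in that range. From now on let $n\ge500$, and set
$$L=\lceil7\ln n\rceil\le n/10,\qquad \delta=(3/4)^L\le n^{-2}.$$

We maintain a *pool* of weighted curves, in which repeated copies count as different members. The *depth* of $x\in[1,n]$ is the total weight of the members that cover $x$.

> Start with the pool $\mathcal B$, each member having weight $\delta$. Perform $5L$ rounds, each as follows.
>
> 1. While some $x$ has depth less than $1$, do a *step at $x$*: add the curves of $\mathcal L(x)$ to the pool with weight $\delta$ each, and then *boost* every member that covers $x$ by multiplying its weight by $4/3$.
> 2. Record the current weights.
> 3. Multiply all weights by $3/4$.
>
> Return the recorded weights $w$ of smallest total $W$. Members added after that record get weight $0$.

Under $w$, every point has depth at least $1$.

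**Lemma 6.** *There are at most $84kL$ steps, and $W\le24k$.*

*Proof.* A member starts with weight $(3/4)^L$ and is scaled down at most $5L$ times. It is boosted only while its weight is below $1$. So it is boosted at most $6L$ times.

At the first step at a point $x$ of a piece $Z$, the pool receives $\mathcal L(x)$. By Proposition 5 we can then designate at most $r_Z$ members that cover $Z$. This step and every later step at a point of $Z$ boost one of them. At most $14k$ members are ever designated, so there are at most $14k\cdot6L=84kL$ steps.

The initial total weight is $|\mathcal B|\delta\le1$. A step adds at most $6/n$ through the list and at most $(1+6/n)/3$ through boosting, hence at most $1/3+8/n\le0.35$ in all. The weight ever put into the pool is therefore at most
$$1+0.35\cdot84kL\le30kL.$$
Each of the $5L$ rounds removes weight at least $W/4$. Hence $5L\cdot W/4\le30kL$, that is, $W\le24k$. ∎

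Since $|\mathcal B|\le nL$, the final pool has size
$$N\le nL+6n\cdot84kL\le505\,knL.$$

## 5. Rounding

The endpoints of the coverage intervals of the pool members, together with $1$ and $n$, cut $[1,n]$ into open intervals that we call *gaps*. A member covers a gap entirely or not at all. Coverages are closed, so a member that covers a gap also covers its endpoints.

It therefore suffices to cover the set $U$ of gap midpoints. By Lemma 1,
$$|U|\le2nN\le1010\,kn^2L\le101\,n^4\le e^{\lambda},\qquad\text{where }\lambda=4\ln n+5.$$

Suppose we pick each member $c$ independently with probability $p_c=\min(1,\lambda w_c)$. Every $u\in U$ has depth at least $1$, so it stays uncovered with probability at most $e^{-\lambda}$. Let $X$ be the number of picked members plus the number of uncovered points of $U$. Then
$$\mathbb E X\le\lambda W+1\le24k(4\ln n+5)+1\le(96\ln n+128)\,k.$$

We make the choices deterministically, one at a time, without increasing the conditional expectation of $X$. Members with $p_c=1$ are picked at the outset. Maintain the conditional probability $\mu(u)$ that $u$ stays uncovered. It is $0$ if a picked member covers $u$. Otherwise it is the product of $1-p_c$ over the undecided members $c$ that cover $u$.

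To decide a member $c$, divide $\mu(u)$ by $1-p_c$ for all $u$ covered by $c$, and let $A$ be the sum of these new values. The conditional expectation after picking $c$, minus that after rejecting $c$, equals $1-A$. So we pick $c$ exactly when $A\ge1$, and in that case we set these values to $0$.

At the end, at most $(96\ln n+128)k$ members have been picked. No $u\in U$ is left uncovered. Indeed, if $u$ is still uncovered when its last covering member is decided, then $A\ge\mu(u)=1$, and that member is picked. This proves the approximation guarantee.

## 6. Running time

We store the coverage of each member explicitly, indexed by the edges of $P$. By Lemma 1, testing whether a member covers a given point of a given edge takes $O(1)$ time. We also keep all $O(nN)=O(kn^2\log n)$ interval endpoints in a balanced search tree with linked leaves.

**Base family.** There are $O(n\log n)$ blocks. By Lemmas 1 and 3, each costs $O(\ell n\log n)$, including the insertion of endpoints. The total is $O(\ell n^2\log^2n)$.

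**Steps.** A step computes the coverages of at most $6n$ segments in $O(n^2)$ time and inserts their endpoints in $O(n^2\log n)$ time. Boosting takes $O(N)=O(n^2\log n)$ time. By Lemma 6, all steps together take $O(kn^2\log^2n)$ time.

**Finding points of depth less than $1$.** In each round, scan the gaps of the current pool from left to right. It suffices to check gaps, since an endpoint is at least as deep as an adjacent gap. When moving to the next gap, update the depth using the intervals that begin or end at the common endpoint.

If the current gap has depth less than $1$, do a step at its midpoint. Then resume at the possibly shorter gap with the same left endpoint. Recompute its depth in $O(N)$ time, charged to the step. Depths do not decrease during the scan, so the scan never has to move back. Apart from its steps, a round takes $O(nN)$ time. All $5L$ rounds thus take $O(kn^2\log^2n)$ time.

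**Rounding.** Keep $\mu$ in a balanced binary tree over the sorted set $U$, with a sum and a pending multiplier at each node. This standard structure multiplies a range by a number, or sums a range, in $O(\log|U|)=O(\log n)$ time. Each member needs $O(n)$ such operations, including those that initialize $\mu$. The total is $O(nN\log n)=O(kn^2\log^2n)$.

These four costs sum to $O((k+\ell)\,n^2\log^2n)$. The algorithm is deterministic and never uses the value of $k$. This proves the Theorem. ∎
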